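# Asymptotically Optimal Non-Clairvoyant KV-Cache Scheduling for LLM Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scheduling of a batch of LLM requests whose memory use grows with every decoded token and whose response lengths are unknown. Feng, Yang and Zhang proved that, with identical prompt lengths, total flow time can be kept within a factor 61.92 of the clairvoyant optimum, and within 32 when memory is large. We reduce these ratios to 15.27 and 8.83 deterministically, and to 8.58 and 3.09 with randomization. For arbitrary prompt lengths we obtain a deterministic ratio of 23.16 on all instances.

When memory is large and the batch is much larger than memory, we determine the optimal randomized ratio. For identical and for arbitrary prompt lengths, it equals

$$\rho^*=\min_{c>1}\frac{(2c-1)(c-1)}{c\ln^2c}\approx 2.728.$$

We also prove that no deterministic scheduler has ratio below 5.

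## 1. Introduction

An LLM server keeps a Key-Value (KV) cache for each running request, and every decoded token enlarges it. Memory is limited and response lengths are unknown, so the server must sometimes kill a request and later run it again from the beginning.

Feng, Yang and Zhang [FYZ26] showed that the resulting loss in latency is bounded by a constant factor. For a batch with identical prompt lengths, their Geometric Slicing Algorithm (GSA) is 61.92-competitive, and 32-competitive in the large-memory regime. They asked for sharper guarantees and for lower bounds. Since then, Feng, Liu, Yang and Zhang [FLYZ26] have obtained a constant ratio for arbitrary prompt lengths, and Bao [Bao26] has proved a lower bound of 2. A wide gap remains, which leads to our question:

> *How much latency must a KV-cache scheduler lose because it does not know the response lengths?*

### 1.1 Our Contributions

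In the *large-memory regime*, lengths stay bounded while the memory budget $M$ grows. In the *backlogged regime*, the number of jobs $n$ also satisfies $n/M\to\infty$. The latter is the regime in which [FYZ26, Bao26] establish asymptotic optimality of clairvoyant schedulers.

> **Main Result (I).** For identical prompt lengths there are polynomial-time schedulers with ratios 15.27 (deterministic) and 8.58 (randomized) on all instances, and 8.83 and 3.09 in the large-memory regime. For arbitrary prompt lengths there is a deterministic 23.16-competitive scheduler (Theorems 1 and 3).

> **Main Result (II).** In the backlogged regime, the optimal randomized ratio is exactly $\rho^*$. The optimal deterministic ratio lies between 5 and 7.64 (Theorems 1, 2 and 4).

**Table 1. Competitive ratios, given as [lower bound, upper bound].**

| Prompts | Instances | Deterministic | Randomized | Prior upper bound |
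|---|---|---|---|---|
| Identical | All | [5, **15.27**] | [$\rho^*$, **8.58**] | 61.92 [FYZ26] |
| Identical | Large-memory | [5, **8.83**] | [$\rho^*$, **3.09**] | 32 [FYZ26] |
| Arbitrary | All | [5, **23.16**] | [$\rho^*$, 23.16] | $O(1)$ [FLYZ26] |
| Arbitrary | Backlogged | [5, **7.64**] | **exactly $\rho^*$** | $O(1)$ [FLYZ26] |

The scheduler of [FLYZ26] time-shares three subroutines, whose guarantees on their own job classes are 36, 36 and $236/3$. The previous lower bounds were 2 [Bao26] and, for deterministic scheduling of one job at a time, 3 [JSSW25].

Our proofs also apply to unweighted kill-and-restart scheduling on a single machine. There they identify $\rho^*$ as the optimal randomized ratio, where the best upper bound was 3.032 [JSSW25, JKSW26]. They also raise the deterministic lower bound from 3 to 5.

We do not determine the optimal deterministic ratio, and our randomized bounds for the KV-cache model match only under backlog.

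### 1.2 Overview of the Techniques

**Slicing by area.** We retain the staggered starts, geometric phases and memory-time areas of [FYZ26]. As in the rectangle scheduler of [FLYZ26], an attempt receives a budget of area. We show that evenly spaced starts, in order of decreasing prompt length, pack attempts of all shapes together. The waiting time is then a quadratic form of the kind analyzed in [JSSW25].

**A bound that combines area and length.** We adapt the classical mean-busy-time bound [EEI64, GQSSW02] so that each job can be charged for either its area or its length. This lets us cut off long, thin attempts without separating jobs into classes.

**Independent offsets.** The randomized strategy of [JSSW25] shifts all geometric budgets by one common random offset. We give each job its own offset. The expected work of a stage and the expected number of waiting jobs become convolutions of the same sequence, and Cauchy–Schwarz yields $\rho^*$.

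**Prices and ledgers.** For the randomized lower bound, we put a price on memory, which reduces the analysis of any adaptive scheduler to that of a single job. For the deterministic bound, the adversary lets a job finish early only after nearly four times its area has been spent on other runs. The constant four arises as in online bidding [CKNY08].

### 1.3 Further Related Work

**Scheduling for LLM inference.** The model originates with Jaillet et al. [J+25]. Chen, Ye and Zhou [CYZ25] gave a logarithmic non-clairvoyant guarantee for large memory. Improved clairvoyant guarantees appear in [KQYZ26, FLYZ26, Bao26]. Limits on the admission rate are used for stability in [DC26, ADLS26].

**Non-clairvoyant scheduling.** With free preemption, round-robin attains the optimal ratio 2 [MPT94]. With restarts, geometric scaling on one machine has deterministic ratio $1+3\sqrt3$ [JSSW25]. Models between these two are studied in [JKSW26].

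## 2. Preliminaries

### 2.1 Model and Objective

**Jobs and runs.** There are $n$ jobs, all present at time 0. Job $j$ has a known prompt length $s_j\ge0$ and an unknown response length $o_j\ge1$. These are integers with $s_j+o_j\le H\le M$. For general instances one may take $H=M$.

A *run* of job $j$ occupies consecutive unit rounds and uses $s_j+u$ memory in its $u$-th round. The job completes when a run has lasted $o_j$ rounds. A run may be killed earlier, which discards its progress. As in GSA, a killed job may restart immediately. The total memory in each round is at most $M$.

A *probe of length $\tau$* is a run that is killed after $\tau$ rounds unless the job has completed. A probe of length 0 does nothing.

**Objective.** Let $C_j$ be the completion time of job $j$ and let $\mathrm{ALG}=\sum_jC_j$. Let $\mathrm{OPT}$ be the clairvoyant optimum. Randomized schedulers are measured by their expected cost on a fixed instance. A scheduler has ratio $\Gamma$ in one of the two limiting regimes if, for every fixed $H$, its cost is at most $(\Gamma+o(1))\mathrm{OPT}$ uniformly in that limit.

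### 2.2 Bounds Used Throughout

The *area* of a run with prompt length $s$ and duration $\tau$ is

$$A(s,\tau)=s\tau+\frac{\tau(\tau+1)}2=\int_0^\tau(s+\lceil y\rceil)\,dy .$$

Put $A_j=A(s_j,o_j)$ and $S(x)=|\{j:A_j>x\}|$, and define

$$L=\sum_jo_j,\qquad V=\frac1{2M}\sum_{i,j}\min(A_i,A_j)=\frac1{2M}\int_0^\infty S(x)^2\,dx .$$

We write $V(J)$ for the same quantity on a subset $J$ of the jobs. Note that $1\le A_j\le H^2$, so $V\ge n^2/(2M)$.

**Lemma 1 (Area-length bound).** *Let $\varphi\ge0$ be square-integrable on $(0,\infty)$, and let $F(x)=\frac1M\int_0^x\varphi$. Then*

$$\mathrm{OPT}\ \ge\ \sum_j\max\Big\{o_j,\ F(A_j)+\frac{o_j}3\Big\}-\frac1{2M}\int_0^\infty\varphi^2 .$$

*In particular, $\mathrm{OPT}\ge V+L/3$ and $\mathrm{OPT}\ge L$.*

*Proof.* Fix a feasible schedule. Let $m_j(t)$ be the memory used by the successful run of $j$ at real time $t$, and put $\beta_j=A_j^{-1}\int t\,m_j(t)\,dt$. Then

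$$C_j-\beta_j=\frac1{A_j}\sum_{u=1}^{o_j}(s_j+u)\Big(o_j-u+\frac12\Big)\ge\frac{o_j}3,$$

because the middle expression is a weighted average of $o_j/2$ and $o_j/3+1/6$.

Take any set $J$ of $m$ jobs. Number them so that $A_1\le\dots\le A_m$, and put $P_k=A_1+\dots+A_k$. Since memory never exceeds $M$, we have $\sum_{j\le k}A_j\beta_j\ge P_k^2/(2M)$. Multiply this by $1/A_k-1/A_{k+1}\ge0$, with $1/A_{m+1}=0$, and sum over $k$:

$$\sum_{j\in J}\beta_j\ge\sum_k\frac{P_k^2-P_{k-1}^2}{2MA_k}=V(J).$$

Let $S_J(x)=|\{j\in J:A_j>x\}|$. Integrating $S_J^2\ge2S_J\varphi-\varphi^2$ gives

$$V(J)\ge\sum_{j\in J}F(A_j)-\frac1{2M}\int\varphi^2.$$

Now let $J$ consist of the jobs for which the second term attains the maximum, and use $C_j\ge o_j$ for the others. The two special cases are $\varphi=S$ and $\varphi=0$. ∎

We also use the Chernoff bound in the following form. If $X$ is a sum of independent variables in $[0,H]$ and $\mathbb EX\le x(M-H)$ with $0<x<1$, then

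$$\Pr[X>M-H]\le\big(xe^{1-x}\big)^{M/H-1}.\tag{1}$$

## 3. Paced Slicing Algorithm

### 3.1 Subroutine: Pace

**Procedure Pace.** The input is a number $B$ and a set of probes with $A(s_j,\tau_j)\le B$ and $h:=\max_j(s_j+\tau_j)\le M$.

1. Put $v=\max\{M/2,\,M-h\}$ and $d=B/v$.
2. Order the probes by nonincreasing prompt length.
3. Start probe number $i=0,1,\dots$ in round $\lfloor id\rfloor$.

**Lemma 2 (Feasibility).** *Pace never uses more than $M$ memory.*

*Proof.* Fix a round $t$. Let $i$ be the first probe active in it, with prompt length $s$ and length $\tau$. Then $y=t+1-id\le\tau$. If probe $i+r$ is active, it is decoding token $\lceil y-rd\rceil$, and its prompt length is at most $s$. The memory in use is therefore at most

$$U=\sum_{r=0}^{k-1}\big(s+\lceil\tau-rd\rceil\big),\qquad k=\lceil\tau/d\rceil .$$

For $r\ge1$, the $r$-th term is at most the average of $s+\lceil\cdot\rceil$ over $[\tau-rd,\tau-(r-1)d]$. Hence

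$$U\le s+\tau+A(s,\tau)/d\le s+\tau+v.$$

This suffices when $v=M-h$. When $v=M/2$ there are three cases.

- If $k=1$, then $U=s+\tau\le M$.
- If $k=2$, then $d<\tau$. So $dU\le d(2s+2\tau+1-d)\le\tau(2s+\tau+1)\le2B$, and $U\le2v$.
- If $k\ge3$, then $d<\tau/2$. So $d(s+\tau)\le A(s,\tau)\le B$, which gives $s+\tau\le v$ and $U\le2v$. ∎

### 3.2 Algorithm Overview

Fix $c>1$, and put $b=c^2$ and $B_p=b^p$ for $p\in\mathbb Z$. Let $N_p$ be the number of jobs unfinished at the start of phase $p$, with $N_p=n$ for $p\le0$.

**Algorithm 1: Paced Slicing Algorithm (PSA).** In phases $p=0,1,\dots$:

1. For each unfinished job $j$, take the largest integer $\tau_j\ge0$ with $A(s_j,\tau_j)\le B_p$, $s_j+\tau_j\le M$ and $\tau_j\le T_p$.
2. Execute these probes by Pace with $B=B_p$, and wait until all have ended.

*Uncapped* PSA uses $T_p=\infty$. *Capped* PSA uses

$$T_p=\frac1M\Big(N_p(B_p-B_{p-1})+\sum_{q=-\infty}^{p-1}N_{q+1}(B_q-B_{q-1})\Big),$$

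which is known when phase $p$ begins. Both versions finish in $O(\log 2M)$ phases.

**Theorem 1 (Competitive ratios of PSA).**

1. *For arbitrary prompts, capped PSA with $c=1.6$ is 23.16-competitive.*
2. *For identical prompts, uncapped PSA with $c=1.46$ is 15.27-competitive.*
3. *For identical prompts, uncapped PSA with $c=5/3$ has ratio at most 8.83 as $H/M\to0$.*
4. *For arbitrary prompts, uncapped PSA with $c=1.46$ has ratio at most 7.64 in the backlogged regime.*
5. *For identical prompts, a randomized version of uncapped PSA is 8.58-competitive.*

### 3.3 Key Steps and Technical Lemmas

Let $\bar\tau_p$ be the largest probe length in phase $p$. Let $\varphi(x)=N_{p+1}$ for $x\in(B_{p-1},B_p]$, $p\in\mathbb Z$. Define

$$Q=\frac1{2M}\int_0^\infty\varphi^2,\qquad D=\sum_{p\ge0}N_{p+1}\bar\tau_p,\qquad G(c)=c^2+\frac{2c^3}{c^2-1}.$$

The term $D$ accounts for waiting at the ends of phases.

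**Step 1: Decomposing the flow time.**

**Lemma 3.** *If every call to Pace has $v\ge v_0>0$, then $\mathrm{ALG}\le\frac M{v_0}G(c)\,Q+D+L$.*

**Step 2: Bounding $Q$ and $D$ without a cap.**

**Lemma 4.** *Uncapped PSA satisfies $Q\le V$ and $D=O(nH)$, and every call has $v\ge M-bH$. For identical prompts, $D\le\frac c{c-1}L$.*

**Step 3: Bounding $Q$ and $D$ with a cap.** With different prompts, one long probe can hold up many short jobs. The cap limits this delay, and Lemma 1 pays for the extra failures it causes.

**Lemma 5.** *Capped PSA satisfies $Q\le\mathrm{OPT}$ and $D\le2\big(c+\frac1{c-1}\big)Q$.*

### 3.4 Proofs in the Analysis of PSA

Put $z_p=c^pN_p$ and $Z=\sum_{p\in\mathbb Z}z_p^2$. By the definition of $Q$ and by Cauchy–Schwarz,

$$2MQ=\frac{b-1}{b^2}Z,\qquad\sum_pz_pz_{p+k}\le Z\quad\text{for every }k.\tag{2}$$

*Proof of Lemma 3.* Phase $p$ lasts at most $N_pB_p/v_0+\bar\tau_p$, and $N_{p+1}$ jobs wait through all of it. The jobs that complete in this phase occupy distinct positions in $\{0,\dots,N_p-1\}$. Their positions thus sum to at most $(N_p^2-N_{p+1}^2)/2$. Each such job completes $o_j$ rounds after its start.

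Adding the nonnegative terms with $p<0$, we obtain

$$\mathrm{ALG}-D-L\le\frac1{v_0}\sum_{p\in\mathbb Z}B_p\Big(N_pN_{p+1}+\frac{N_p^2-N_{p+1}^2}2\Big)\le\frac Z{v_0}\Big(\frac1c+\frac{b-1}{2b}\Big).$$

By (2), the right side equals $(M/v_0)G(c)Q$. ∎

*Proof of Lemma 4.* Job $j$ survives phase $p$ exactly when $A_j>B_p$. Thus $N_{p+1}=S(B_p)$, so $\varphi\le S$ and $Q\le V$.

A job present in phase $p$ satisfies $A(s_j,\tau_j)\le B_p<bA_j$. Since $A(s,\tau)/\tau$ is increasing, $\tau_j\le bo_j$. Hence $h\le bH$ and $v\ge M-bH$.

We always have $\bar\tau_p\le\sqrt{2B_p}$, and survivors exist only while $B_p<H^2$. Summing a geometric series gives $D=O(nH)$.

With identical prompts, all probes in phase $p$ have length $\bar\tau_p$. For a survivor $j$ we have $\bar\tau_p<o_j$, so $B_p\ge A(s,\bar\tau_p)\ge(\bar\tau_p/o_j)^2A_j$. Therefore

$$D\le\sum_jo_j\sum_{p:\,B_p<A_j}\sqrt{B_p/A_j}\le\frac c{c-1}L.\tag{3}$$

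∎

*Proof of Lemma 5.* Let $F(x)=\frac1M\int_0^x\varphi$. Since $N_p\ge N_{p+1}$, we have $T_p\ge F(B_p)$.

Suppose job $j$ completes in phase $p_j$. Then $A_j>B_{p_j-1}$ or $o_j>T_{p_j-1}$, and for $p_j=0$ the first alternative holds. In either case $\max\{o_j,F(A_j)\}\ge F(B_{p_j-1})$. Exactly $\varphi(x)$ jobs have $B_{p_j-1}\ge x$, so Lemma 1 gives

$$\mathrm{OPT}\ge\sum_jF(B_{p_j-1})-Q=\frac1M\int\varphi^2-Q=Q .$$

Next, $\bar\tau_p\le T_p$ and (2) give

$$D\le\frac{b-1}{b^2M}\sum_p\Big(c\,z_pz_{p+1}+\sum_{k\ge1}c^{-k}z_{p+1}z_{p+1-k}\Big)\le2\Big(c+\frac1{c-1}\Big)Q.\qquad∎$$

*Proof of Theorem 1.* We apply Lemma 3 throughout. The choice $v_0=M/2$ is always valid.

*Part 1.* Lemma 5 and $L\le\mathrm{OPT}$ bound the ratio by $2G(c)+2c+\frac2{c-1}+1$. This is below 23.16 at $c=1.6$.

*Part 2.* We have $G(1.46)<7.633$. Lemma 4 gives $\mathrm{ALG}\le15.27V+4.18L\le15.27(V+L/3)$, and Lemma 1 applies.

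*Part 3.* Take $v_0=M-bH$. Then $\mathrm{ALG}\le(1+o(1))\big(\frac{575}{72}V+\frac72L\big)$. Since $V\le\mathrm{OPT}-L/3$ and $L\le\mathrm{OPT}$, the limiting ratio is at most $\frac23\cdot\frac{575}{72}+\frac72<8.83$.

*Part 4.* Again take $v_0=M-bH$. Here $D+L=O(nH)=o(V)$, so the limiting ratio is at most $G(1.46)$.

*Part 5.* Following [JSSW25], use budgets $B_p=b^{p+\xi}$ with $\xi$ uniform in $[0,1)$, and order the jobs uniformly at random. Put $Z=\sum_{p\in\mathbb Z}B_pN_p^2$. Given $\xi$, a job has expected position at most $N_p/2$ in phase $p$. The sum in the proof of Lemma 3 is therefore replaced by

$$\frac1{2v_0}\sum_pB_p\big(N_p^2+N_pN_{p+1}\big)\le\frac ZM\Big(1+\frac1c\Big).$$

Moreover, $\mathbb EZ=\int_{\mathbb R}b^\theta S(b^{\theta-1})^2d\theta=2MVb/\ln b$. The inner sum in (3) has expectation $1/\ln c$. Hence

$$\mathbb E\,\mathrm{ALG}\le\frac{c(c+1)}{\ln c}V+\Big(1+\frac1{\ln c}\Big)L .$$

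At $c=1.85$ this is at most $8.58(V+L/3)$. ∎

## 4. Randomized Scheduling with Large Memory

PSA reserves the whole budget of a probe even if the job finishes early. With large memory, randomization makes the total memory use predictable, so this waste can be avoided.

### 4.1 Interleaved Slicing Algorithm

Let $c\approx3.716$ attain the minimum defining $\rho^*$, and put $b=c^2$. For an integer $K$, put $q=c^{1/K}$ and $B_k=q^{2k}$. The algorithm is given the bound $H$, for instance the context window, and an accuracy parameter $\delta\in(0,1/4)$.

**Algorithm 2: Interleaved Slicing Algorithm (ISA).** Assign each job an independent uniform residue modulo $K$. Stage $k=0,1,\dots$ handles the $m$ unfinished jobs whose residue is $k\bmod K$, and is skipped if $m=0$. Each of them receives the longest probe with $A(s_j,\tau_j)\le B_k$ and $s_j+\tau_j\le H$. This probe reveals $w_j=\min(A_j,B_k)$. The probes are executed in three steps.

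1. *Sample.* Draw $r=\lfloor M/H\rfloor$ of these jobs uniformly with replacement, and probe the drawn jobs simultaneously. Let $\widehat W$ be $m$ times the sample mean of $w_j$.
2. *Spread.* Start each remaining probe at an independent uniform time among the next $\Delta=\lceil\widehat W/((1-3\delta)M)\rceil$ rounds. Whenever a round would overflow, interrupt all of its probes.
3. *Repair.* Once step 2 has ended, execute the interrupted probes by Pace.

**Theorem 2 (Competitive ratio of ISA).** *For every $\varepsilon>0$ there are $K$, $\delta$ and $C$ such that, for arbitrary prompts and $M\ge CH\ln(2H)$,*

$$\mathbb E\,\mathrm{ALG}\le(\rho^*+\varepsilon)V+CnH .$$

*In particular, ISA has ratio at most $\rho^*+\varepsilon$ in the backlogged regime.*

### 4.2 Key Steps and Technical Lemmas

Let $W_k$ be the sum of $w_j$ over the jobs of stage $k$. Let $N_k$ count the unfinished jobs of all residues at the start of that stage. Both quantities depend only on the instance and the residues.

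**Step 1: A stage costs only the area it uses.**

**Lemma 6.** *For every $\eta>0$ there are $\delta$ and $C$ such that the following holds for $M\ge CH\ln(2H)$. Given the residues, the expected duration of stage $k$ is at most $(1+\eta)W_k/M+3\sqrt{2B_k}+1$.*

**Step 2: The convolution bound.**

**Lemma 7.** *We have $\sum_k\mathbb EN_k\,\mathbb EW_k\le\rho_KMV$, where $\rho_K$ depends only on $K$ and tends to $\rho^*$ as $K\to\infty$.*

### 4.3 Proofs in the Analysis of ISA

*Proof of Lemma 6.* Write $B=B_k$ and $W=W_k$. Every job of the stage has $A_j>B_{k-K}=B/b$, so $mB\le bW$. The estimate $\widehat W$ is unbiased and has variance at most $m^2B^2/r$. By Chebyshev's inequality,

$$\Pr[\widehat W<(1-\delta)W]\le\frac{b^2}{r\delta^2}.$$

Condition on a sample with $\widehat W\ge(1-\delta)W$ and on the start time of job $j$. In a fixed round, consider the memory that the other probes would use if nothing were interrupted. It is a sum of independent variables in $[0,H]$. When $H\le\delta M$, its mean is at most

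$$W/\Delta\le(1-2\delta)M\le(1-\delta)(M-H).$$

Job $j$ is interrupted only if this sum exceeds $M-H$ in one of at most $H$ rounds. By (1), its overall probability of interruption is at most

$$\pi=\frac{b^2}{r\delta^2}+H\big((1-\delta)e^\delta\big)^{M/H-1}.$$

Every probe has length at most $\sqrt{2B}$, and Pace has spacing at most $2B/M$. The expected duration is thus at most

$$\Big(\frac1{1-3\delta}+2b\pi\Big)\frac WM+3\sqrt{2B}+1 .$$

Choose $\delta$ small and then $C$ large. ∎

*Proof of Lemma 7.* Put $z_k=q^kS(B_k)$ for $k\in\mathbb Z$. Since $S$ is nonincreasing,

$$2MV\ge\sum_k(B_k-B_{k-1})S(B_k)^2=(1-q^{-2})\|z\|_2^2 .\tag{4}$$

For each job, the last index before $k$ in its residue class is uniform on $\{k-K,\dots,k-1\}$. The job is unfinished exactly when its area exceeds the budget at that index. This also covers negative indices, whose budgets are below 1. Hence

$$q^k\,\mathbb EN_k=\frac1K\sum_{i=1}^Kq^iz_{k-i}.$$

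A job takes part in stage $k$ exactly when it has the right residue and $A_j>B_{k-K}$. Thus

$$K\,\mathbb EW_k=B_{k-K}S(B_{k-K})+\int_{B_{k-K}}^{B_k}S(x)\,dx.$$

Bounding $S$ on each grid interval by its value at the left endpoint gives

$$q^{-k}\,\mathbb EW_k\le\frac1K\Big(\frac{z_{k-K}}c+(q^2-1)\sum_{i=1}^Kq^{-i}z_{k-i}\Big).$$

Multiply the two bounds and sum over $k$. The inner product of any two shifts of $z$ is at most $\|z\|_2^2$. By (4), the claim holds with

$$\rho_K=\frac{q(c-1)}{K(q-1)}\cdot\Big(\frac1c+(q+1)\Big(1-\frac1c\Big)\Big)\cdot\frac2{K(1-q^{-2})}.$$

The three factors tend to $(c-1)/\ln c$, $2-1/c$ and $1/\ln c$. The product of these limits is $\rho^*$. ∎

*Proof of Theorem 2.* The flow time is at most the sum over stages of $N_k$ times the duration of stage $k$. Since $N_k=0$ once $B_{k-K}\ge H^2$, the additive terms of Lemma 6 contribute $O_K(nH)$.

Both $N_k$ and $W_k$ are sums over jobs, and terms belonging to different jobs are independent. Therefore

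$$\mathbb E[N_kW_k]\le\mathbb EN_k\,\mathbb EW_k+\mathbb EW_k .$$

The budgets of a job grow geometrically and $A_j\le HM$, so $\sum_kW_k/M=O(nH)$. Lemmas 6 and 7 now give

$$\mathbb E\,\mathrm{ALG}\le(1+\eta)\rho_KV+O_K(nH).$$

Choose $\eta$ small and $K$ large. The last assertion follows from $V\le\mathrm{OPT}$ and $nH/V\le2HM/n$. ∎

### 4.4 A Guarantee for Every Batch Size

The additive term in Theorem 2 matters for smaller batches. The next algorithm avoids it at a modest cost in the ratio.

**Algorithm 3: Timed Restart Algorithm (TRA).** Each job $j$ draws an independent uniform $\xi_j\in[0,1)$ and has *alarms* at the times $5^{k+\xi_j}$, $k\in\mathbb Z$. In round $t$:

1. Start or restart every unfinished job that has an alarm in $[t,t+1)$. Stamp its run with the latest such alarm.
2. While the batch needs more than $M$ memory, kill the run with the earliest stamp.

**Theorem 3 (Competitive ratio of TRA).** *For identical prompts, uniformly in $n$, TRA satisfies $\mathbb E\,\mathrm{ALG}\le(8/\ln^25+o(1))\,\mathrm{OPT}$ as $M/(H\ln 2H)\to\infty$. Here $8/\ln^25<3.09$.*

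*Proof.* Put $\rho=8/\ln^25$ and $F_j=\frac1M\sum_i\min(A_i,A_j)$. Then $\sum_jF_j=2V$, and Lemma 1 with $\varphi=S$ reads

$$\mathrm{OPT}\ge\sum_j\max\Big\{o_j-\frac{F_j}2,\ \frac{F_j}2+\frac{o_j}3\Big\}.\tag{5}$$

Condition on $\xi_j$, and consider a run of $j$ with stamp $a\ge o_j/4$. The next alarm is $5a\ge a+o_j$, so it does not interrupt this run. The run can therefore fail only if runs with later stamps need more than $M-H$ memory in one of its $o_j$ rounds.

Fix such a round $t$. For $i\ne j$, let $a'$ be the last alarm of $i$ before $t+1$, and put $y=t+1-a'$. Define $X_i=s+\lceil y\rceil$ if $a'>a$ and $y\le o_i$, and $X_i=0$ otherwise. The $X_i$ are independent, lie in $[0,H]$, and bound the memory of the runs with later stamps.

If $a'>a$, then $y\le o_j$. Also, alarms after time $a$ have intensity at most $1/(a\ln5)$. Hence

$$\sum_{i\ne j}\mathbb EX_i\le\frac1{a\ln5}\sum_i\int_0^{\min(o_i,o_j)}(s+\lceil y\rceil)\,dy=\frac{MF_j}{a\ln5}.$$

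Fix a small $\delta>0$ and assume $H\le\delta M$. Let $a_0$ be the first alarm of $j$ at or after

$$\theta_j=\max\Big\{\frac{F_j}{(1-2\delta)\ln5},\ \frac{o_j}4\Big\}.$$

Then $\mathbb Ea_0=4\theta_j/\ln5$. Let $\pi_k$ be the conditional probability that a run with stamp $5^ka_0$ takes place and fails. By (1),

$$\pi_0\le H\big((1-\delta)e^\delta\big)^{M/H-1},\qquad\pi_k\le H\big(e\,5^{-k}\big)^{M/H-1}\quad(k\ge1).$$

Given $\xi_j$, the successful run thus starts in expectation by time $a_0\big(1+\sum_{k\ge0}5^{k+1}\pi_k\big)=(1+o(1))a_0$. Since $\delta$ is arbitrary,

$$\mathbb EC_j\le(1+o(1))\Big(\max\Big\{\frac{\rho F_j}2,\ \frac{o_j}{\ln5}\Big\}+o_j\Big).$$

If $F_j\ge o_j\ln5/4$, the bracket equals $\rho F_j/2+o_j$. This is at most $\rho(F_j/2+o_j/3)$ because $\rho>3$. Otherwise the bracket is below $1.63\,o_j$, while $o_j-F_j/2>0.79\,o_j$. In both cases it is at most $\rho$ times the $j$-th term of (5). ∎

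## 5. Lower Bounds for Non-Clairvoyant Schedulers

**Theorem 4 (Lower bounds).** *Fix a prompt length $s\ge0$ and $\varepsilon>0$. There are $H$ and $C$ such that the following holds whenever $M\ge C$ and $n\ge CM$. On instances of $n$ jobs with common prompt length $s$ and $s+o_j\le H$:*

1. *every randomized scheduler has competitive ratio at least $\rho^*-\varepsilon$;*
2. *every deterministic scheduler has competitive ratio at least $5-\varepsilon$.*

Throughout this section, response lengths are at most $h$, and $H=s+h$. Asymptotic notation refers to the backlogged limit with $s$ and $h$ fixed. We may assume that the scheduler always finishes all jobs. Write $a_u=A(s,u)$, and note that

$$a_{u+1}/a_u\le1+2/u.\tag{6}$$

We first check that $V$ is the right benchmark; compare the asymptotically optimal clairvoyant schedulers of [FYZ26, Bao26].

**Lemma 8.** *Uniformly over these instances, $\mathrm{OPT}\le(1+o(1))V$.*

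*Proof.* Apply Pace to each class of jobs of equal length, shortest class first. There are at most $H$ classes. Each job completes within $H^2$ rounds of the total area preceding it divided by $M-H$. Hence $\mathrm{OPT}\le\frac M{M-H}V+nH^2$, and $nH^2=o(V)$. ∎

### 5.1 Randomized Schedulers

*Proof of Theorem 4(1).* By Yao's principle [Yao77], it suffices to bound the expected cost of a deterministic scheduler on a random instance.

**The distribution.** Put $x_u=a_u/a_1$ and $\Lambda=\ln x_h$. Draw the lengths independently from $\{2,\dots,h\}$, with

$$\Pr[o_j>u]=x_u^{-1/2}\qquad(1\le u<h).$$

For $i\ne j$, inequality (6) and $y-\ln(1+y)\le y^2/2$ give

$$\frac{\mathbb E\min(A_i,A_j)}{a_1}=1+\sum_{u=1}^{h-1}\frac{x_{u+1}-x_u}{x_u}\le\Lambda+5 .$$

By Lemma 8,

$$\mathbb E\,\mathrm{OPT}\le(1+o(1))\frac{n^2a_1}{2M}(\Lambda+5).\tag{7}$$

**Pricing memory.** Measure area in units of $a_1$ and time in units of $na_1/M$ rounds. Area is then consumed at rate at most $n$. For large $n/M$, every run lasts at most one time unit.

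Define $U$ by $1+U=2\rho^*\sqrt{x_h}$. Charge $\rho^*/(1+t)$ per unit of area consumed at time $t\le U$, and nothing afterwards. If $\Pi_j$ is the total charge to job $j$, then

$$\sum_j\Pi_j\le n\rho^*\ln(1+U).\tag{8}$$

**One job.** We claim that

$$\mathbb E[C_j+2+\Pi_j]\ge\rho^*\Lambda.\tag{9}$$

Fix all other lengths, and follow the execution in which $o_j=h$. Call a run of $j$ a *record* if it lasts more than one round and is longer than all earlier runs of $j$. Let the records have lengths $\ell_1<\ell_2<\dots$, ending at $h$, and start times $t_1<t_2<\dots$. Put $\ell_0=1$, $y_k=\sqrt{x_{\ell_k}}$ and $c_k=y_k/y_{k-1}$.

For any other value of $o_j$, the execution is the same until $j$ completes. So record $k$ is started exactly when $o_j>\ell_{k-1}$. The probability that it completes the job is at least

$$\frac1{y_{k-1}}-\frac1{y_k}=\frac{1-1/c_k}{y_{k-1}}.$$

Its expected area, counted as zero if it is not started, is

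$$y_{k-1}+\sum_{u=\ell_{k-1}}^{\ell_k-1}\frac{x_{u+1}-x_u}{\sqrt{x_u}}\ \ge\ y_{k-1}+2(y_k-y_{k-1})=(2c_k-1)y_{k-1}.$$

Let $m$ be the number of records with $t_k+1\le U$. For $k\le m$, the price during record $k$ is at least $\rho^*/(t_k+2)$. That record therefore contributes to the left side of (9) at least

$$(t_k+2)\frac{1-1/c_k}{y_{k-1}}+\frac{\rho^*(2c_k-1)y_{k-1}}{t_k+2}\ \ge\ 2\sqrt{\rho^*(2c_k-1)(1-1/c_k)}\ \ge\ 2\rho^*\ln c_k .$$

The last step is the definition of $\rho^*$. These contributions sum to at least $2\rho^*\ln y_m$, which proves (9) if $\ell_m=h$.

If $\ell_m<h$, then with probability $1/y_m$ the job needs a later record, and in that case $C_j+2\ge1+U$. This event contributes at least

$$2\rho^*\sqrt{x_h}/y_m\ge2\rho^*\ln(\sqrt{x_h}/y_m),$$

and (9) follows again.

**Combining the bounds.** By (8) and (9), the expected average completion time is at least

$$\rho^*\Lambda-2-\rho^*\ln(1+U)\ge\rho^*\Lambda/2-7.$$

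In the original units, $\mathbb E\,\mathrm{ALG}\ge\frac{n^2a_1}{2M}(\rho^*\Lambda-14)$. Compare this with (7) and take $h$ large. ∎

### 5.2 Deterministic Schedulers

*Proof of Theorem 4(2).* Fix $R\in(0,4)$, and choose an integer $\ell\ge1$ with $R'=R(1+2/\ell)<4$. For $\gamma\in(0,1)$,

$$\max_{y\ge1}\frac{y^\gamma-1}y=\gamma(1-\gamma)^{(1-\gamma)/\gamma}.$$

This is continuous in $\gamma$ and equals $1/4$ at $\gamma=1/2$. We may thus fix $\gamma\in(1/2,1)$ such that

$$y^\gamma-1\le y/R'\qquad(y\ge1).\tag{10}$$

**The adversary.** All lengths will lie in $\{\ell,\dots,h\}$. Each job has a *level*, initially $\ell$, and its length will equal its final level. Each level $\lambda<h$ has a ledger, initially zero. Simultaneous events are handled in any fixed order.

When a run of a job at level $\lambda<h$ produces its $\lambda$-th token, the adversary acts as follows.

- If ledger $\lambda$ holds at least $Ra_\lambda$, that amount is withdrawn and the job completes. We call such a job *early*.
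- Otherwise the run is *extended*. It continues until it is killed or completes the job at token $h$. When it ends after $u$ tokens, $a_u$ is deposited in ledger $\lambda$, and the job's level becomes $\min(u+1,h)$.

A job at level $h$ has length $h$. All answers are consistent with the final lengths, so the scheduler behaves identically on the resulting fixed instance. Let $f_\lambda$ count the early jobs of length $\lambda$, and let $f_h$ count the remaining jobs.

**Few jobs have length $h$.** Ledger $\lambda$ never exceeds $Ra_\lambda+Ma_h$. Indeed, it was below $Ra_\lambda$ at the most recent extension from level $\lambda$. Only the at most $M$ runs active at that moment can have deposited since. The total deposit in ledger $\lambda$ is therefore $Ra_\lambda f_\lambda+O(M)$.

Consider the potential $\sum_ja_{\mathrm{level}(j)}^\gamma$. By (10) and (6), an extended run of $u$ tokens that raises a level from $\lambda$ to $\lambda'$ increases it by

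$$a_{\lambda'}^\gamma-a_\lambda^\gamma\le a_\lambda^{\gamma-1}a_{\lambda'}/R'\le a_\lambda^{\gamma-1}a_u/R .$$

Summing over all extended runs yields

$$\sum_{\lambda<h}f_\lambda a_\lambda^\gamma+f_ha_h^\gamma-na_\ell^\gamma\le\sum_{\lambda<h}f_\lambda a_\lambda^\gamma+O(M).$$

Thus $f_h\le n(a_\ell/a_h)^\gamma+o(n)$.

Let $J$ be the set of early jobs, and put $\eta=(a_\ell/a_h)^{\gamma-1/2}$. Since $V\ge n^2a_\ell/(2M)$,

$$V(J^c)=\frac{f_h^2a_h}{2M}\le(\eta+o(1))^2V.$$

The triangle inequality in $L^2$, applied to $S=S_J+S_{J^c}$, now gives $V(J)\ge(1-\eta-o(1))^2V$.

**Early jobs are expensive.** Consider the moment when the $k$-th early job completes. The scheduler has executed the successful runs of the first $k$ early jobs. By the ledger rule, it has also executed extended runs with at least $R$ times their total area. These two sets of runs are disjoint. The current time is thus at least $(1+R)/M$ times the total area of those $k$ jobs.

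Summing over $k$ gives $\mathrm{ALG}\ge(1+R)V(J)$. By Lemma 8, the ratio is at least $(1+R)(1-\eta)^2-o(1)$. Take $R$ close to 4 and then $h$ large. ∎

### 5.3 Consequence for a Single Machine

**Corollary 9.** *For non-clairvoyant kill-and-restart scheduling of $1\,\|\,\sum C_j$, the infimum of the randomized competitive ratios is $\rho^*$, and every deterministic ratio is at least 5.*

*Proof.* Both lower-bound proofs apply with $a_u=u$, $M=1$ and $n\to\infty$. The identity $\mathrm{OPT}=V+\frac12\sum_jA_j$ replaces Lemma 8.

For the upper bound, use the stages of ISA and execute their probes sequentially. As in [JSSW25], index the stages by $\mathbb Z$ if no minimum job size is known. Then $\mathrm{ALG}\le\sum_kN_kW_k$.

The sums $\sum_k\mathbb E[N_kW_k]$ and $\sum_k\mathbb EN_k\,\mathbb EW_k$ differ only in the terms that pair a job $j$ with itself. In the first sum, these terms total the expected processing of $j$. For large $K$ this is at most

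$$\Big(1+\frac1{K(1-q^{-2})}\Big)A_j\le\frac32A_j.$$

In the second sum they total at least $A_j/2$, because an independent copy of $j$ finishes in the same or a later stage with probability at least $1/2$. Lemma 7 now gives

$$\mathbb E\,\mathrm{ALG}\le\rho_KV+\sum_jA_j\le\rho_K\,\mathrm{OPT}$$

for large $K$. ∎

## 6. Conclusion and Future Directions

Under backlog, unknown response lengths cost a randomized KV-cache scheduler a factor of exactly $\rho^*\approx2.728$ in the worst case. Randomization is necessary for this, since deterministic schedulers lose a factor of at least 5.

Three questions remain open. First, is $\rho^*$ attainable with large memory for every batch size? For identical prompts, Theorems 3 and 4 confine the optimal ratio to $[2.728,3.09]$. Second, where in $[5,7.64]$ does the deterministic backlogged ratio lie? Third, when single requests can fill the memory, how much of the factor two lost by Pace is unavoidable?

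## References

- [ADLS26] R. Ao, J. Dong, G. Luo, D. Simchi-Levi. Service-induced congestion in memory-constrained LLM serving. arXiv:2606.15555, 2026.
- [Bao26] J. Bao. Time asymmetry, clairvoyance, and the fundamental limits of optimal LLM scheduling. arXiv:2612.35423, 2026.
- [CKNY08] M. Chrobak, C. Kenyon, J. Noga, N. Young. Incremental medians via online bidding. *Algorithmica* 50, 2008.
- [CYZ25] Z. Chen, Y. Ye, Z. Zhou. Adaptively robust LLM inference optimization under prediction uncertainty. arXiv:2508.14544, 2025.
- [DC26] Z. Dong, J. Cao. Flow-controlled scheduling for LLM inference with provable stability guarantees. arXiv:2604.11001, 2026.
- [EEI64] W. Eastman, S. Even, I. Isaacs. Bounds for the optimal scheduling of $n$ jobs on $m$ processors. *Management Science* 11, 1964.
- [FLYZ26] Y. Feng, S. Liu, Z. Yang, Y. Zhang. General non-clairvoyant KV-cache scheduling via regime-aware routing. arXiv:2607.09248, 2026.
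- [FYZ26] Y. Feng, Z. Yang, Y. Zhang. Competitive non-clairvoyant KV-cache scheduling for LLM inference. arXiv:2601.22996, 2026.
- [GQSSW02] M. Goemans, M. Queyranne, A. Schulz, M. Skutella, Y. Wang. Single machine scheduling with release dates. *SIAM Journal on Discrete Mathematics* 15, 2002.
- [J+25] P. Jaillet et al. Online scheduling for LLM inference with KV cache constraints. Preprint, 2025.
- [JKSW26] S. Jäger, M. Klimm, M. Schicker, P. Warode. Non-clairvoyant scheduling with lossy preemption. arXiv:2612.06462, 2026.
- [JSSW25] S. Jäger, G. Sagnol, D. Schmidt genannt Waldschmidt, P. Warode. Competitive kill-and-restart and preemptive strategies for non-clairvoyant scheduling. *Mathematical Programming*, 2025. arXiv:2211.02044.
- [KQYZ26] L. Kong, Q. Qi, Y. Ye, Z. Zhou. Geometry-aware online scheduling for LLM serving: from theoretical bound to system practice. arXiv:2606.22327, 2026.
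- [MPT94] R. Motwani, S. Phillips, E. Torng. Nonclairvoyant scheduling. *Theoretical Computer Science* 130, 1994.
- [Yao77] A. Yao. Probabilistic computations: toward a unified measure of complexity. *FOCS*, 1977.
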